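\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\D}{\mathrm D}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\renewcommand{\wr}{\mathop{\rm wr}}

\begin{document}

\title{On the complexity of recognising Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a graph of order $n$. Assuming the Exponential Time Hypothesis, we prove that one cannot decide whether $\Gamma$ is a Cayley graph in polynomial time, or even in time $\exp((\log n)^{5/2-\varepsilon})$ for any $\varepsilon>0$. This remains true when $\Gamma$ is vertex-transitive and its automorphism group is given.
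\end{abstract}

\maketitle

\section{Introduction}
Groups and graphs are finite throughout, and graphs are undirected and have no loops or multiple edges. The \emph{order} of a graph is its number of vertices. Given a group $R$ and an inverse-closed subset $S$ of $R\setminus\{1\}$, join each $g\in R$ to $gs$ for every $s\in S$. A graph isomorphic to one obtained in this way is a \emph{Cayley graph on $R$}. By Sabidussi's criterion~\cite{Sab}, $\Gamma$ is a Cayley graph on $R$ exactly when $\Aut(\Gamma)$ has a subgroup isomorphic to $R$ that acts regularly on the vertices.

Every Cayley graph is therefore vertex-transitive, and Su and Xia~\cite{SuXia} have recently proved the McKay--Praeger conjecture that almost every vertex-transitive graph is a Cayley graph. Generators for $\Aut(\Gamma)$ can be found with polynomially many isomorphism tests~\cite{Mathon}, and hence in quasipolynomial time~\cite{Babai}. This is enough to decide vertex-transitivity, but it leaves the task of finding a regular subgroup. Our subject is the following basic question.

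\begin{problem}\label{prob:main}
Can the following be done in polynomial time?
\begin{itemize}
\item[(a)] Given a graph $\Gamma$, decide whether $\Gamma$ is a Cayley graph.
\item[(b)] Given a graph $\Gamma$ and the multiplication table of a group $R$, decide whether $\Gamma$ is a Cayley graph on $R$.
\end{itemize}
\end{problem}

Positive answers are known in special cases. Evdokimov and Ponomarenko~\cite{EP} solved (b) in polynomial time for cyclic groups, and Nedela and Ponomarenko~\cite{NP} did so for abelian groups of order $4p$ with $p$ prime. Recognition is also easy when the edges come coloured by the elements of $S$; see~\cite{BFGMR}. In the other direction, Lubiw~\cite{Lubiw} showed that it is NP-complete to decide whether a graph has a fixed-point-free automorphism, but her result concerns arbitrary graphs and not vertex-transitive ones. Evdokimov, Muzychuk and Ponomarenko~\cite{EMP} found permutation groups with too many conjugacy classes of regular subgroups to be listed in polynomial time. We know of no earlier superpolynomial lower bound for (a) or (b) under any standard hypothesis.

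Some hypothesis is needed, because both tasks lie in NP. We use the \emph{Exponential Time Hypothesis} (ETH) of Impagliazzo and Paturi~\cite{IP}. It asserts that, for some $\delta>0$, the satisfiability of $3$-CNF formulas in $v$ variables cannot be decided in time $O(2^{\delta v})$. By~\cite{IPZ}, it implies that the satisfiability of $3$-CNF formulas with $m$ clauses cannot be decided in time $2^{o(m)}$. Its consequences will be expressed as follows.

\begin{definition}
Let $\alpha>1$. A problem about graphs of order $n$, or about permutation groups of degree $n$, is \emph{$\alpha$-hard} if ETH implies that, for every $\varepsilon>0$, it cannot be solved in time $\exp(O((\log n)^{\alpha-\varepsilon}))$.
\end{definition}

Under ETH, an $\alpha$-hard problem has no polynomial-time algorithm, and if $\alpha>2$ it has no algorithm running in time $n^{O(\log n)}$ either. We prove that (a) is $5/2$-hard and that (b) is $2$-hard. So ETH gives a negative answer to both parts of Problem~\ref{prob:main}.

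Our starting point is an idea of Poto\v{c}nik, Spiga and Verret~\cite[Section~5]{PSV}. They blow up each vertex of a symmetric graph and let the nullspace of a sparse linear system over the field of order $2$ act on the blown-up vertices. The result is a transitive group whose vertex-stabiliser is essentially that nullspace. They need only its dimension, and their groups are split extensions by design. We choose the equations so as to encode a computation, and we take the elements that move the blown-up vertices from \emph{cosets} of the nullspace. The extension then need not split, and the graph is a Cayley graph precisely when it does. The general plan of deducing a quasipolynomial lower bound from a reduction with subexponentially large output is familiar from work on limited nondeterminism, such as~\cite{PY}.

The paper is arranged as follows. In Section~\ref{sec:lifting}, we attach a vertex-transitive graph to the problem of lifting a homomorphism, and determine its full automorphism group. In Section~\ref{sec:short}, we specialise to unitriangular groups, where lifting amounts to solving quadratic matrix equations.

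In Section~\ref{sec:circuits}, we simulate a Boolean circuit by one such equation. This shows that (b) is $2$-hard, even for $2$-groups of class at most $2$ with an abelian subgroup of index $2$ (Theorem~\ref{thm:given}). In Section~\ref{sec:main}, we spread a formula over many equations and show that (a) is $5/2$-hard, even for vertex-transitive graphs that are supplied with their automorphism group (Theorem~\ref{thm:main}). Section~\ref{sec:summary} collects some consequences. We do not prove NP-hardness, and our graphs give no information about (b) for abelian groups.

\begin{question}
Can Cayley graphs be recognised in quasipolynomial time? Can Cayley graphs on abelian groups be recognised in polynomial time?
\end{question}

\section{The graph of a lifting problem}\label{sec:lifting}

Here we convert the question of whether a homomorphism lifts into the question of whether a graph is a Cayley graph. We write $\FF$ for the field of order $2$ and let maps act on the left. Let $V$ be a non-zero finite-dimensional vector space over $\FF$, and let $\GL(V)$ act diagonally on $N=V\oplus V$.

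\begin{definition}
A subgroup $A$ of $\GL(V)$ is \emph{pair-closed} if it contains every element of $\GL(V)$ that preserves each $A$-orbit on $N$. A \emph{lifting problem} on $V$ consists of a group $E\le\GL(V)$, a pair-closed normal subgroup $A$ of $E$, a non-trivial group $H$ generated by distinct involutions $s_1,\ldots,s_e$, and a homomorphism $\pi\colon H\to E/A$. A \emph{lift} is a homomorphism $\rho\colon H\to E$ such that $\rho(h)\in\pi(h)$ for every $h\in H$.
\end{definition}

For algorithmic purposes, a lifting problem is specified by generators of $A$, the multiplication table of $H$, the elements $s_j$, and one element of each coset $\pi(s_j)$. The next lemma is a standard kind of argument in the theory of closures of permutation groups~\cite{Wielandt}.

\begin{lemma}\label{lem:net}
Let $A\le\GL(V)$ be pair-closed and let $f$ be a permutation of $N$ fixing $0$. If $f(x)+f(x')$ lies in the $A$-orbit of $x+x'$ for all $x,x'\in N$, then $f$ is induced by an element of $A$.
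\end{lemma}

\begin{proof}
The subspaces $V\oplus0$ and $0\oplus V$ are $A$-invariant. Hence, if $x$ and $x'$ agree in one of their two coordinates, then $f(x)$ and $f(x')$ agree in that coordinate. It follows that $f(v,v')=(f_1(v),f_2(v'))$ for some permutations $f_1$ and $f_2$ of $V$ fixing $0$.

The diagonal of $N$ is also $A$-invariant. Taking $x=(v,0)$ and $x'=(v+v',v')$ gives $f_1(v)+f_1(v+v')=f_2(v')$. The case $v=0$ shows that $f_1=f_2$, and then the identity shows that $f_1\in\GL(V)$. Finally, the hypothesis with $x'=0$ says that $f_1$ preserves each $A$-orbit on $N$, so $f_1\in A$.
\end{proof}

Fix a lifting problem and let $\Omega=N\times H$. We call the sets $N\times\{h\}$ \emph{layers}. The permutations
\begin{equation}\label{eq:G}
(x,h)\mapsto(gx+y,\,kh)\qquad(y\in N,\ k\in H,\ g\in\pi(k))
\end{equation}
form a transitive group $G$ on $\Omega$, of order $|N||H||A|$.

Let $O_1,\ldots,O_p$ be the $A$-orbits on $N\setminus\{0\}$. For $h\in H$, the set $gO_i$ is the same for all $g\in\pi(h)$, and we denote it by $\pi(h)O_i$. For fixed $h$, these sets partition $N\setminus\{0\}$. The \emph{weight} of two distinct points $\omega=(x,h)$ and $\omega'=(x',h')$ is
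\[
\wt(\omega,\omega')=
\begin{cases}
i&\text{if $h=h'$ and $x+x'\in\pi(h)O_i$,}\\
p+j&\text{if $x=x'$ and $h'=hs_j$,}\\
p+e+1&\text{otherwise.}
\end{cases}
\]
This is symmetric in $\omega$ and $\omega'$, because each $s_j$ is an involution. All weights lie between $1$ and $|N|+|H|-1\le|\Omega|$.

\begin{lemma}\label{lem:weights}
The permutations of $\Omega$ that preserve all weights are exactly the elements of $G$.
\end{lemma}

\begin{proof}
If $g\in\pi(k)$, then $g\pi(h)O_i=\pi(kh)O_i$. It follows that the permutations~\eqref{eq:G} preserve weights.

Conversely, let $\beta$ preserve weights. As $G$ is transitive, we may assume that $\beta$ fixes $(0,1)$. Two distinct points are in the same layer if and only if their weight is at most $p$. Hence $\beta(x,1)=(f(x),1)$ for some permutation $f$ of $N$ fixing $0$. This permutation satisfies the hypothesis of Lemma~\ref{lem:net}, so it is induced by some $g\in A$. For each $j$, the only point at weight $p+j$ from $(x,h)$ is $(x,hs_j)$. Since the $s_j$ generate $H$, we obtain $\beta(x,h)=(gx,h)$ for all $x$ and $h$. Thus $\beta\in G$.
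\end{proof}

It remains to replace the weights by ordinary edges. Let $q$ be the least power of $2$ greater than $3|\Omega|^2$, and let $\D_q$ be the dihedral group of the permutations $z\mapsto\pm z+c$ of $\ZZ_q$. The \emph{graph of the lifting problem} has vertex-set $\Omega\times\ZZ_q$. Each \emph{fibre} $\{\omega\}\times\ZZ_q$ is a clique and, for $\omega\ne\omega'$, the vertices $(\omega,z)$ and $(\omega',z')$ are adjacent when
\[
z-z'\in\{-w,\ldots,w\},\quad\text{where } w=\wt(\omega,\omega').
\]

\begin{theorem}\label{thm:lifting}
The graph $\Gamma$ of a lifting problem is connected and vertex-transitive, has order at most $6|V|^6|H|^3$, and has the following properties.
\begin{itemize}
\item[{\rm(i)}] $\Aut(\Gamma)=G\times\D_q$, acting coordinatewise on $\Omega\times\ZZ_q$.
\item[{\rm(ii)}] If $\rho$ is a lift, then $\Gamma$ is a Cayley graph on $(N\rtimes_\rho H)\times\ZZ_q$.
\item[{\rm(iii)}] If there is no lift, then $\Gamma$ is not a Cayley graph.
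\end{itemize}
The graph $\Gamma$ and generators for $\Aut(\Gamma)$ can be computed in time polynomial in $|V||H|$ and in the length of the specification.
\end{theorem}

\begin{proof}
The graph is connected because any two fibres are joined by an edge, and its order is $q|\Omega|\le6|\Omega|^3$. By Lemma~\ref{lem:weights}, the transitive group $G\times\D_q$ is contained in $\Aut(\Gamma)$.

A vertex $(\omega,z)$ has exactly $2\,\wt(\omega,\omega')+1\le3|\Omega|$ neighbours in the fibre over $\omega'\ne\omega$. A clique that meets two fibres thus has at most $3|\Omega|$ vertices in each fibre, and at most $3|\Omega|^2<q$ vertices in all. So the fibres are the only cliques of size $q$. Every automorphism $\beta$ therefore induces a permutation of $\Omega$, and this permutation preserves weights by the count of neighbours just made. By Lemma~\ref{lem:weights}, in proving (i) we may assume that $\beta$ fixes every fibre, say $\beta(\omega,z)=(\omega,\sigma_\omega(z))$.

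Let $\omega\ne\omega'$ and let $w=\wt(\omega,\omega')$. The neighbours of $(\omega,z)$ over $\omega'$ form the interval of $\ZZ_q$ with centre $z$ and length $2w+1$. This length is at most $q/2$, so two such intervals have exactly $2w$ common points if and only if their centres differ by $\pm1$. Hence $\sigma_\omega\in\D_q$. Next, $(\omega',z)$ is the only vertex of its fibre whose neighbours over $\omega$ form the interval with centre $z$. Since $\sigma_\omega$ maps this interval to the one with centre $\sigma_\omega(z)$, we have $\sigma_{\omega'}(z)=\sigma_\omega(z)$. This proves (i).

If $\rho$ is a lift, then the maps $(x,h,z)\mapsto(\rho(k)x+y,\,kh,\,z+c)$, with $y\in N$, $k\in H$ and $c\in\ZZ_q$, form a regular subgroup of $\Aut(\Gamma)$ isomorphic to $(N\rtimes_\rho H)\times\ZZ_q$. This gives (ii).

For (iii), suppose that $R$ is a regular subgroup of $\Aut(\Gamma)$. By (i), the set $\Delta=\{0\}\times H\times\{0\}$ is a block of imprimitivity for $\Aut(\Gamma)$. Its setwise stabiliser $R_\Delta$ in $R$ is therefore regular on $\Delta$. Again by (i), each $\beta\in R_\Delta$ has the form
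\[
(x,h,z)\mapsto(g_\beta x,\,k_\beta h,\,\pm z),\quad\text{with } k_\beta\in H\text{ and }g_\beta\in\pi(k_\beta).
\]
Both $\beta\mapsto g_\beta$ and $\beta\mapsto k_\beta$ are homomorphisms, and the second is a bijection onto $H$ because $R_\Delta$ is regular on $\Delta$. Hence $k_\beta\mapsto g_\beta$ is a lift.

Finally, the orbits $O_i$ can be computed from the generators of $A$, and an element of each $\pi(h)$ from the given elements of the cosets $\pi(s_j)$. This determines all weights in polynomial time, and generators for $G\times\D_q$ can be read off from~\eqref{eq:G}.
\end{proof}

\section{Unitriangular groups and short systems}\label{sec:short}

We now apply Theorem~\ref{thm:lifting} to groups $A$ that come from nullspaces. Let $X$ and $Y$ be matrices of unknowns over $\FF$, of sizes $n_1\times n_2$ and $n_2\times n_3$. A \emph{short system} is a system of linear equations in the entries of $X$ and $Y$, not necessarily homogeneous, in which each equation involves at most two entries. Short systems are \emph{parallel} if they differ only in their right-hand sides.

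Let $V=\FF^{n_1+n_2+n_3}$ and let $E\le\GL(V)$ be the $2$-group of all block matrices
\[
[X,Y,Z]=\begin{pmatrix}\one&X&Z\\0&\one&Y\\0&0&\one\end{pmatrix},
\]
where $\one$ denotes an identity matrix. Multiplication is given by
\begin{equation}\label{eq:mult}
[X,Y,Z][X',Y',Z']=[X+X',\,Y+Y',\,Z+Z'+XY'].
\end{equation}
In particular, $E$ has nilpotency class at most $2$, and
\begin{equation}\label{eq:relations}
\begin{aligned}
&[X,Y,Z]^2=1\text{ if and only if }XY=0,\\
&[X,Y,Z]\text{ and }[X',Y',Z']\text{ commute if and only if }XY'=X'Y.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:nullspace}
Let $\cL$ be the solution space of a homogeneous short system, and let $A=\{[X,Y,Z]\in E\mid(X,Y)\in\cL\}$. Then $A$ is a pair-closed normal subgroup of $E$, and $E/A$ is elementary abelian.
\end{lemma}

\begin{proof}
By~\eqref{eq:mult}, the map $[X,Y,Z]\mapsto(X,Y)+\cL$ is a homomorphism from $E$ onto an $\FF$-vector space, with kernel $A$. Suppose that $g\in\GL(V)$ preserves each $A$-orbit on $V\oplus V$. Applying this to pairs of standard basis vectors, we see that any two columns of $g$ are the corresponding columns of a single element of $A$. Hence $g\in E$. Each defining equation of $\cL$ involves at most two columns, so it holds for $g$. Thus $g\in A$.
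\end{proof}

For a finite set $I$, let $H_I$ be the largest group of class at most $2$ that is generated by elements $s_i$, $i\in I$, with $s_i^2=1$. Its commutators are central of order at most $2$, so $|H_I|\le2^{t(t+1)/2}$, where $t=|I|$. Equality holds: after ordering $I$, the group can be realised on $\FF^t\times\FF^{\binom t2}$ with the product
\[
(y,z)(y',z')=\bigl(y+y',\ z+z'+(y_jy'_i)_{i<j}\bigr),
\]
the elements $s_i$ being the standard basis vectors of the first factor.

\begin{theorem}\label{thm:short}
Let $I$ and $J$ be disjoint finite sets with $I\ne\emptyset$. Let $\Sigma_u$, $u\in I\cup J$, be parallel short systems, each of which has a solution, and let
\[
\kappa=n_1+n_2+n_3+|I|^2+|J|^2.
\]
In time $2^{O(\kappa)}$, one can construct a connected vertex-transitive graph $\Gamma$ of order $2^{O(\kappa)}$ and generators for $\Aut(\Gamma)$, with the following properties. The group $\Aut(\Gamma)$ is a $2$-group, and $\Gamma$ is a Cayley graph if and only if there are solutions $(X_u,Y_u)$ of the systems $\Sigma_u$ such that
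\begin{equation}\label{eq:quadratic}
X_uY_u=0\quad(u\in I\cup J)\qquad\text{and}\qquad X_iY_j=X_jY_i\quad(i\in I,\ j\in J).
\end{equation}
\end{theorem}

\begin{proof}
Let $\cL$ be the common nullspace of the systems $\Sigma_u$, and let $A$ be as in Lemma~\ref{lem:nullspace}. The matrices $[X,Y,Z]$ for which $(X,Y)$ solves $\Sigma_u$ form a coset $A_u$ of $A$. Let $H=H_I\times H_J$. Since $E/A$ is elementary abelian, there is a homomorphism $\pi\colon H\to E/A$ with $\pi(s_u)=A_u$ for every $u$. We take $\Gamma$ to be the graph of this lifting problem.

Gaussian elimination provides generators for $A$ and an element of each $A_u$, and $|V||H|\le2^\kappa$. So the bounds on the order and the running time follow from Theorem~\ref{thm:lifting}, as does the fact that $\Aut(\Gamma)$ is a $2$-group.

A lift is determined by a choice of elements $\rho(s_u)\in A_u$. As $E$ has class at most $2$, such a choice extends to a homomorphism on $H$ if and only if each $\rho(s_u)$ has square $1$ and $\rho(s_i)$ commutes with $\rho(s_j)$ whenever $i\in I$ and $j\in J$. By~\eqref{eq:relations}, this is condition~\eqref{eq:quadratic}. Parts (ii) and (iii) of Theorem~\ref{thm:lifting} complete the proof.
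\end{proof}

\section{Circuits and recognition over a prescribed group}\label{sec:circuits}

In this section, we simulate a circuit with $\ell$ nodes by the equation $XY=0$, using matrices with only about $\sqrt\ell$ rows and columns. The first lemma is the construction of Ruzsa and Szemer\'edi~\cite{RS}. Progression-free sets were used to isolate independent products within a larger bilinear computation by Coppersmith and Winograd~\cite{CW}.

\begin{lemma}\label{lem:triples}
For every $\ell\ge1$, there are an integer $r=\ell^{1/2+o(1)}$ and triples $(a_\nu,b_\nu,c_\nu)\in\{1,\ldots,r\}^3$, $1\le\nu\le\ell$, with the following properties.
\begin{itemize}
\item[{\rm(i)}] Triples with different indices agree in at most one coordinate.
\item[{\rm(ii)}] Let $P$ and $Q$ be $r\times r$ matrices that vanish outside the positions $(a_\nu,b_\nu)$ and $(b_\nu,c_\nu)$, respectively. Then $(PQ)_{a_\nu c_\nu}=P_{a_\nu b_\nu}Q_{b_\nu c_\nu}$ for every $\nu$.
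\end{itemize}
The triples can be found in time $2^{O(r)}$.
\end{lemma}

\begin{proof}
By Behrend's theorem~\cite{Behrend}, the set $\{1,\ldots,k\}$ has a subset $S$ of size $k^{1-o(1)}$ with no non-constant three-term arithmetic progression. By exhaustive search, find the least $k$ admitting a progression-free subset $S$ with $k|S|\ge\ell$. Then $k=\ell^{1/2+o(1)}$. Let $r=3k$ and choose $\ell$ distinct triples $(z,z+\sigma,z+2\sigma)$ with $1\le z\le k$ and $\sigma\in S$. Any two coordinates determine $z$ and $\sigma$, which gives (i).

If $P_{a_\nu b}Q_{bc_\nu}\ne0$, then $b-a_\nu$ and $c_\nu-b$ lie in $S$, and so does their mean $b_\nu-a_\nu$. These three numbers must be equal, so $b=b_\nu$. This gives (ii).
\end{proof}

A \emph{circuit} is an acyclic network whose nodes are inputs and gates, with one gate designated as the output. Each gate $\nu$ has two predecessors $\mu$ and $\mu'$, possibly equal, and takes the value $v_\nu=(1+v_\mu)(1+v_{\mu'})\in\FF$. These are NOR gates, so any Boolean circuit of fan-in two can be put in this form at the cost of a constant factor in size. We divide the inputs into \emph{program inputs} and \emph{data inputs}, and call an assignment of values to the former a \emph{program}. The circuit \emph{accepts} the data $M$ under the program $d$ if its output is then $1$.

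Let $K$ be a circuit with nodes $1,\ldots,\ell$, and take $r$ and the triples from Lemma~\ref{lem:triples}. Write
\[
X=\begin{pmatrix}P&B\end{pmatrix},\qquad Y=\begin{pmatrix}Q\\C\end{pmatrix},
\]
where $P$, $B$, $Q$ and $C$ are $r\times r$ matrices of unknowns. Put $P_\nu=P_{a_\nu b_\nu}$, $Q_\nu=Q_{b_\nu c_\nu}$ and $C_\nu=C_{a_\nu c_\nu}$. By Lemma~\ref{lem:triples}(i), these are $3\ell$ distinct entries. The entries $C_\nu$, with $\nu$ a data input, are the \emph{data entries}. For a program $d$, let $\Sigma(K,d)$ be the following short system:
\begin{itemize}
\item[(K1)] $B=\one$, and all entries of $P$ and $Q$ other than the $P_\nu$ and $Q_\nu$ are $0$;
\item[(K2)] $P_\nu+C_\mu=1$ and $Q_\nu+C_{\mu'}=1$ for each gate $\nu$ with predecessors $\mu$ and $\mu'$;
\item[(K3)] $C_\nu=d_\nu$ for each program input $\nu$, and $C_\nu=1$ for the output gate $\nu$.
\end{itemize}

\begin{lemma}\label{lem:circuit}
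For a fixed circuit $K$, the systems $\Sigma(K,d)$ are parallel and each has a solution. The circuit accepts $M$ under $d$ if and only if $\Sigma(K,d)$ has a solution that has data entries $M$ and satisfies $XY=0$.
\end{lemma}

\begin{proof}
The program appears only on the right-hand side. To obtain a solution, choose any $C$ satisfying (K3), and then choose $P$, $Q$ and $B$ according to (K1) and (K2).

For a solution, $XY=PQ+C$. If $XY=0$, then $C_\nu=P_\nu Q_\nu$ for every $\nu$ by Lemma~\ref{lem:triples}(ii). By (K2), this reads $C_\nu=(1+C_\mu)(1+C_{\mu'})$ when $\nu$ is a gate. Hence the $C_\nu$ are the values of the nodes of $K$, and (K3) says that $K$ accepts the data entries under $d$.

Conversely, suppose that $K$ accepts $M$ under $d$, and let $v_\nu$ be the value of the node $\nu$. Put $P_\nu=Q_\nu=v_\nu$ if $\nu$ is an input, and put $P_\nu=1+v_\mu$ and $Q_\nu=1+v_{\mu'}$ if $\nu$ is a gate. Complete $P$, $Q$ and $B$ by (K1), and let $C=PQ$. Then $XY=0$, and $C_\nu=P_\nu Q_\nu=v_\nu$ for every $\nu$. So (K2) and (K3) hold and the data entries are $M$.
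\end{proof}

\begin{theorem}\label{thm:given}
Problem~{\rm\ref{prob:main}(b)} is $2$-hard. This remains true if $\Gamma$ is vertex-transitive, generators for $\Aut(\Gamma)$ are given, and $R$ is a $2$-group of class at most $2$ with an abelian subgroup of index $2$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a $3$-CNF formula with $m$ clauses. It is computed by a circuit $K$ with $O(m)$ nodes and no program inputs. Apply Theorem~\ref{thm:short} with $|I|=1$, $J=\emptyset$ and the system $\Sigma(K,\emptyset)$. Here $\kappa=4r+1\le m^{1/2+o(1)}$. By Lemma~\ref{lem:circuit}, the resulting graph $\Gamma$ is a Cayley graph if and only if $\varphi$ is satisfiable.

In this case $H$ has order $2$ and $\dim N=8r$. If there is a lift $\rho$, then the generator of $H$ acts on $N$ with $j$ Jordan blocks of size $2$ and $8r-2j$ of size $1$, for some $j$ with $0\le j\le4r$. By Theorem~\ref{thm:lifting}(ii), $\Gamma$ is then a Cayley graph on
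\[
R_j=(\ZZ_2^j\wr\ZZ_2)\times\ZZ_2^{8r-2j}\times\ZZ_q,
\]
which is a group of the kind described in the statement. Thus $\varphi$ is satisfiable if and only if $\Gamma$ is a Cayley graph on one of $R_0,\ldots,R_{4r}$.

The order $n$ of $\Gamma$ satisfies $\log n\le m^{1/2+o(1)}$. Suppose that (b) can be solved in time $\exp(O((\log n)^{2-\varepsilon}))$ for such inputs, where we may take $\varepsilon<1$. Then $4r+1$ calls decide the satisfiability of $\varphi$ in total time $\exp(m^{1-\varepsilon/2+o(1)})$, contrary to ETH.
\end{proof}

\section{Recognition over all groups}\label{sec:main}

When the group is not prescribed, we can let $H$ grow and use many matrix equations at once. We shall prove the following.

\begin{theorem}\label{thm:main}
Given a $3$-CNF formula $\varphi$ with $m$ clauses, one can construct in time $\exp(m^{2/5+o(1)})$ a connected vertex-transitive graph $\Gamma$ of order at most $\exp(m^{2/5+o(1)})$, together with generators for $\Aut(\Gamma)$, such that $\Aut(\Gamma)$ is a $2$-group and $\Gamma$ is a Cayley graph if and only if $\varphi$ is satisfiable. In particular, Problem~{\rm\ref{prob:main}(a)} is $5/2$-hard, even for vertex-transitive graphs given with generators for their automorphism group.
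\end{theorem}

The first step is to lay out the formula on a square array, so that every constraint concerns a single row or a single column. The rows are indexed by a set $I$ and the columns by a set $J$, where $I\cap J=\emptyset$ and $|I|=|J|=t$. Each cell $(i,j)$ will hold a $t\times30t^2$ matrix $M_{ij}$ over $\FF$.

\begin{lemma}\label{lem:array}
Given a $3$-CNF formula $\varphi$ with $m$ clauses, one can construct in polynomial time an integer $t=O(m^{1/5})$ and circuits $K_u$, $u\in I\cup J$, each with $O(t^4)$ nodes and no program inputs, with the following property. The formula $\varphi$ is satisfiable if and only if there is an array $(M_{ij})$ such that $K_i$ accepts $(M_{ij})_{j\in J}$ for every $i\in I$, and $K_j$ accepts $(M_{ij})_{i\in I}$ for every $j\in J$.
\end{lemma}

\begin{proof}
Replace each variable that occurs $k\ge2$ times by $k$ new variables, one for each occurrence, and add $k$ clauses expressing a cycle of implications among them. This preserves satisfiability and gives a formula with at most $4m$ clauses, each with at most three literals, in which each variable occurs at most three times. Let $t$ be the least integer with $t^5\ge4m$.

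There are at most $3t^5$ variables. Assign them to columns, at most $3t^4$ to each, so that each column accounts for at most $9t^4$ occurrences. Now assign the clauses to rows one at a time. When a clause is assigned to row $i$, each occurrence of a variable in it is placed in the cell $(i,j)$, where $j$ is the column of that variable. Call a cell \emph{full} if it holds at least $28t^3$ occurrences. Every column has fewer than $t/3$ full cells at all times. Since a clause involves at most three columns, there is a row in which none of these columns has a full cell, and we assign the clause to such a row. At the end, each cell holds at most $28t^3+2\le30t^3$ occurrences.

Reserve a separate entry of $M_{ij}$ for each occurrence placed in the cell $(i,j)$, and regard it as the value of the variable at that occurrence. Let $K_i$ check that the clauses assigned to row $i$ are satisfied by these values. Let $K_j$ check that, for each variable assigned to column $j$, its occurrences all have the same value. Each check needs $O(t^4)$ nodes, and the arrays passing all checks give precisely the satisfying assignments.
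\end{proof}

The systems in Theorem~\ref{thm:short} must be parallel, so we need a single circuit in place of the $2t$ circuits $K_u$. It is provided by the following theorem of Valiant~\cite{Valiant}.

\begin{theorem}\label{thm:universal}
Given $k\le\ell$, one can construct in time polynomial in $\ell$ a circuit $U$ with $k$ data inputs and $O(\ell\log\ell)$ nodes that has the following property. From any circuit $K$ with $k$ data inputs, no program inputs and at most $\ell$ nodes, one can compute in polynomial time a program under which $U$ accepts exactly the same data as $K$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t$ and the circuits $K_u$ from Lemma~\ref{lem:array}. By Theorem~\ref{thm:universal}, there are a circuit $U$ with $O(t^4\log t)$ nodes and programs $d_u$ such that $U$ simulates $K_u$ under $d_u$. The data of $U$ is a list of $t$ matrices of size $t\times30t^2$. The systems $\Sigma(U,d_u)$ involve matrices of sizes $r\times2r$ and $2r\times r$, where $r\le t^{2+o(1)}$. Let $\Sigma_0$ be the homogeneous system parallel to them.

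We define short systems $\Sigma_u$ in two larger matrices. Every $\Sigma_u$ contains the equations which say that these matrices are block diagonal:
\[
X=\diag(X^I,X^J,X^0),\qquad Y=\diag(Y^I,Y^J,Y^0).
\]
Here $X^I$ and $X^J$ have size $r\times2r$, while $Y^I$ and $Y^J$ have size $2r\times r$. The matrix $X^0$ is a row of $2t$ blocks $T[v]$ of size $t\times t$, and $Y^0$ is a column of $2t$ blocks $W[v]$ of size $t\times30t^2$, both indexed by $v\in I\cup J$. Thus
\begin{equation}\label{eq:link}
X^0Y^0=\sum_{v\in I\cup J}T[v]\,W[v].
\end{equation}
The remaining equations of $\Sigma_u$ are as follows.
\begin{itemize}
\item[(S1)] If $u\in I$, then $(X^I,Y^I)$ satisfies $\Sigma(U,d_u)$ and $(X^J,Y^J)$ satisfies $\Sigma_0$. If $u\in J$, then $(X^I,Y^I)$ satisfies $\Sigma_0$ and $(X^J,Y^J)$ satisfies $\Sigma(U,d_u)$.
\item[(S2)] $T[u]=\one$, and $T[v]=0$ for $v\ne u$.
\item[(S3)] The list $(W[j])_{j\in J}$ equals the list of data entries of $Y^I$, and the list $(W[i])_{i\in I}$ equals the list of data entries of $Y^J$.
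\end{itemize}
The systems $\Sigma_u$ are short and parallel. Each has a solution, because (S1) can be satisfied by Lemma~\ref{lem:circuit}, and (S2) and (S3) then determine $X^0$ and $Y^0$. Let $\Gamma$ be the graph given by Theorem~\ref{thm:short}. We have $\kappa=O(r+t^2)\le m^{2/5+o(1)}$, so the order of $\Gamma$ and the time needed to construct it are as stated.

It remains to show that~\eqref{eq:quadratic} can be satisfied if and only if $\varphi$ is satisfiable. We use the subscript $u$ for the blocks of a solution $(X_u,Y_u)$ of $\Sigma_u$. By (S2) and the block decomposition in~\eqref{eq:link},
\begin{equation}\label{eq:select}
X_u^0Y_v^0=W_v[u]\quad\text{for all }u,v\in I\cup J.
\end{equation}

Suppose first that solutions satisfying~\eqref{eq:quadratic} exist. For $i\in I$ and $j\in J$, the equation $X_iY_j=X_jY_i$ and~\eqref{eq:select} give $W_j[i]=W_i[j]$. Call this matrix $M_{ij}$. The equation $X_iY_i=0$ implies that $X_i^IY_i^I=0$. By (S1), (S3) and Lemma~\ref{lem:circuit}, the circuit $U$ accepts $(W_i[j])_{j\in J}$ under $d_i$; that is, $K_i$ accepts $(M_{ij})_{j\in J}$. In the same way, $K_j$ accepts $(W_j[i])_{i\in I}=(M_{ij})_{i\in I}$. So $\varphi$ is satisfiable by Lemma~\ref{lem:array}.

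Suppose now that $\varphi$ is satisfiable, and let $(M_{ij})$ be an array as in Lemma~\ref{lem:array}. For $i\in I$, use Lemma~\ref{lem:circuit} to choose a solution $(X_i^I,Y_i^I)$ of $\Sigma(U,d_i)$ with data entries $(M_{ij})_{j\in J}$ and with $X_i^IY_i^I=0$. Let $X_i^J$ and $Y_i^J$ be zero, and define $X_i^0$ and $Y_i^0$ by (S2) and (S3). This gives a solution of $\Sigma_i$ in which $W_i[j]=M_{ij}$ for $j\in J$, and $W_i[i']=0$ for $i'\in I$. For $j\in J$, define a solution of $\Sigma_j$ in the same way, with the roles of $I$ and $J$ exchanged. By~\eqref{eq:select},
\[
X_uY_u=\diag(0,0,W_u[u])=0\quad\text{for every }u\in I\cup J.
\]
For $i\in I$ and $j\in J$, the blocks $X_i^J$, $Y_i^J$, $X_j^I$ and $Y_j^I$ are zero, and hence
\[
X_iY_j=\diag(0,0,M_{ij})=X_jY_i.
\]
Thus~\eqref{eq:quadratic} holds.

Finally, the order $n$ of $\Gamma$ satisfies $\log n\le m^{2/5+o(1)}$. If $0<\varepsilon<1$, an algorithm for (a) running in time $\exp(O((\log n)^{5/2-\varepsilon}))$ on these graphs would decide the satisfiability of $\varphi$ in time $\exp(m^{1-2\varepsilon/5+o(1)})$, contrary to ETH.
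\end{proof}

\noindent\textbf{Remark.}
A graph from Theorem~\ref{thm:lifting} has vertex-stabilisers of order $2|A|$, so its automorphism group has order $\exp(O((\log n)^2))$. A regular subgroup is generated by at most $\log_2n$ elements. For these particular graphs, given with their automorphism groups, an exhaustive search therefore solves (a) in time $\exp(O((\log n)^3))$. An exponent greater than $3$ would require a different construction.

\section{Related recognition problems}\label{sec:summary}

We end with three consequences of Theorem~\ref{thm:main}. Table~\ref{table:summary} sets our lower bounds beside the known algorithms mentioned in the introduction.

\begin{corollary}\label{cor:related}
The following hold.
\begin{itemize}
\item[{\rm(i)}] It is $5/2$-hard to decide whether a transitive permutation group, given by generators, has a regular subgroup. This remains true for $2$-groups.
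\item[{\rm(ii)}] It is $5/2$-hard to find a regular group of automorphisms of a graph that is known to be a Cayley graph.
\item[{\rm(iii)}] Assuming ETH, Problem~{\rm\ref{prob:main}(a)} has no polynomial-time reduction to the isomorphism problem for groups given by multiplication tables.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), take the groups $\Aut(\Gamma)$ of Theorem~\ref{thm:main}. For (ii), run the supposed algorithm on an arbitrary graph, stop it when its time bound is exceeded, and check whether it has produced a regular group of automorphisms. This solves (a). For (iii), recall that isomorphism of groups of order $n$ can be tested in time $n^{O(\log n)}$, by trying all images of a generating set of size at most $\log_2n$. A reduction would thus solve (a) in time $\exp(O((\log n)^2))$.
\end{proof}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|p{68mm}|c|c|}\hline
Property to be recognised & Complexity & Source\\\hline
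Cayley graph on a given cyclic group & polynomial & \cite{EP}\\\hline
Cayley graph on a given abelian group of order $4p$ & polynomial & \cite{NP}\\\hline
Cayley graph on a given $2$-group of class at most $2$ & $2$-hard & Theorem~\ref{thm:given}\\\hline
Cayley graph on some group & $5/2$-hard & Theorem~\ref{thm:main}\\\hline
Transitive group with a regular subgroup & $5/2$-hard & Corollary~\ref{cor:related}\\\hline
\end{tabular}
\medskip
\caption{The complexity of some recognition problems}\label{table:summary}
\end{center}
\end{table}

\end{document}
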